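# Quantiles of Group-Specific Regression Coefficients: The Minimax Rate and the Required Group Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distribution across groups of regression coefficients that are estimated group by group. The first stage may be a quantile regression, a logit or a least squares regression, and the second stage is a quantile regression on group-level variables. We replace each first-stage estimate by a signed measure on the exact fits to small subsets of the group. The mean of this measure is given by an exact identity, so no expansion of the first-stage estimator is needed. With $m$ groups of size $n$, between-group dispersion $\sigma\in[n^{-1/2},1]$ and smoothness $s$, the estimator converges at the rate
$$\sigma\big\{m^{-1/2}+(\sigma^2 n\min(n,\log m))^{-s/2}\big\}.$$
It does not use $\sigma$, and it needs only an upper bound on $s$. It is asymptotically equivalent to the infeasible estimator based on the true coefficients when $m=o((\sigma^2n\log(\sigma^2n))^s)$. For quantile regression, we prove that no estimator improves on this rate or on this growth condition.

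## 1 Introduction

Grouped data allow a regression to be fitted separately in each school, region or firm. The distribution of the coefficients across groups is then often of more interest than their mean. For instance, a researcher may ask how a policy moves the tenth percentile of earnings in the worst-performing tenth of regions. Chen (2022) and Pons (2024) address such questions by running quantile regressions within groups and then a second quantile regression across groups. Estimation noise spreads out the first-stage estimates, so the second stage is biased. The bias shrinks with the group size $n$, while the standard error shrinks with the number of groups $m$.

How large must the groups be? Jochmans and Weidner (2024) study noisy measurements with a location-scale structure. They show that the plug-in estimator is correctly centered when $m/n^2\to0$. With known noise variances, their correction extends this range to $m/n^4\to0$. Citing Dhaene and Jochmans (2015), they describe inference on quantiles of marginal effects in nonlinear panel models as a long-standing open question. A quantile regression first stage adds a further difficulty, because its estimator is not a smooth function of the data. We answer the question for observations that are independent within groups.

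Our first contribution is an estimator that removes the bias to any order. With $p$ regressors, every subset of $p$ observations determines an exact fit. We weight these fits by the determinant of their design matrix and by an unbiased estimate of a kernel evaluated at the population score. Theorem 1 computes the mean of the resulting signed measure exactly. The identity requires neither a correctly specified regression nor a continuous conditional density.

Our second contribution is a distribution theory that is uniform in the degree of heterogeneity. If the coefficients are dispersed on the scale $\sigma$, the relevant group size is $\sigma^2n$. Theorem 2 gives the rate of convergence without restricting the relative growth of $m$ and $n$. Theorem 3 gives asymptotic normality with the infeasible variance, together with confidence sets that require no density estimate. With enough smoothness, $m$ may grow as any power of $n$.

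Our third contribution is a matching lower bound. Theorem 4 shows that the rate and the growth condition are sharp, including their logarithmic factors, for every $\sigma\in[n^{-1/2},1]$.

The closest work is Jochmans and Weidner (2024). Their assumptions and ours are not nested: they need only the noisy estimates and their variances, whereas we use the individual observations. Okui and Yanagi (2019) study distributions of heterogeneous means and autocovariances. Galvao, Hounyo and Lin (2026) consider quantiles within the observed set of units. This is a different target, for which their corrected estimator allows $m=O(n^{3/2})$. Chetverikov, Larsen and Palmer (2016) estimate linear projections of group coefficients, and Fernández-Val, Gao, Liao and Vella (2022) treat smooth functionals uniformly in the degree of heterogeneity. Bonhomme, Jochmans and Weidner (2024) and Beyhum, Dhaene, Pakel and Weidner (2026) obtain high-order corrections when the within-group likelihood is parametric.

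Without regressors, our problem is related to binomial mixtures, because the number of observations below a threshold is conditionally binomial (see Peng, Stijven, Wang and Gilbert, 2026). The resolution $(n\log m)^{-1/2}$ appears in that literature in Vinayak, Kong, Valiant and Kakade (2019). Lee and Kennedy (2026) treat smooth mixing densities, and the preprint arXiv:2612.48663 treats threshold functionals. With regressors, this reduction to a single count is not available.

Several of our tools are classical. Exact fits and their determinants appear in the finite-sample theory of Koenker and Bassett (1978). Theorem 1 is a formula of Kac–Rice type, and it extends the unbiased estimation of L-moments (Hosking, 1990) to the quantile maps of Koltchinskii (1997). We also use the band-limited kernels of deconvolution (Stefanski and Carroll, 1990), the Poisson product estimator (see Beskos, Papaspiliopoulos, Roberts and Fearnhead, 2006), and moment matching (Lepski, Nemirovski and Spokoiny, 1999).

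Section 2 presents the model and the estimator. Section 3 contains the asymptotic theory and the lower bound, and Section 4 concludes. All proofs are in the Appendix.

## 2 Model and Estimator

### 2.1 Model

Group $j=1,\dots,m$ has an unknown distribution $P_j$ and observed characteristics $z_j$. From $P_j$ we observe
$$W_{ij}=(x_{ij},y_{ij},r_{ij})\in\mathbb R^p\times\mathbb R\times[0,1],\qquad i=1,\dots,n.$$
We write $E_j$ for expectation given $(P_j,z_j)$. The group coefficient $\beta_j$ solves $M_j(\beta_j)=0$, where
$$M_j(b)=E_j[\psi(W_{ij},b)],\qquad \psi(W,b)=x\,(1\{y\le x'b\}-r).$$

**Example 1 (Quantile regression).** If $y$ is the outcome and $r=\tau$, then $\beta_j$ is the $\tau$-quantile regression coefficient in group $j$.

**Example 2 (Logit and least squares).** Let $r$ be a binary outcome and $y$ an independent logistic variable drawn by the researcher. Then $M_j$ is the population logit score, up to sign. This includes distribution regression. For an outcome $Y\in[-B,B]$, let $r=(Y+B)/(2B)$ and draw $y$ uniformly on $[-B,B]$. This gives the least squares coefficient, provided that the fitted values stay inside $(-B,B)$.

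Let $\theta_j=g(\beta_j,z_j)$ for a known real function $g$, such as a slope, a fitted value or a marginal effect. Let $w_j\in\mathbb R^d$ be a subvector of $z_j$, and fix $u\in(0,1)$. The parameter of interest $\gamma_0$ solves $\Psi(\gamma_0)=0$, where
$$\Psi(\gamma)=E\big[w_j(1\{\theta_j\le w_j'\gamma\}-u)\big].$$
Thus $\gamma_0$ is the $u$-quantile regression coefficient of $\theta_j$ on $w_j$. When $w_j=1$, it is the $u$-quantile of $\theta_j$.

We also need the *tilted coefficient* $b_j(t)$, which solves $M_j(b)=t$, and the function
$$\Psi(\gamma,t)=E\big[w_j(1\{g(b_j(t),z_j)\le w_j'\gamma\}-u)\big].$$
In Example 1 with $x=1$, $b_j(t)$ is the $(\tau+t)$-quantile of group $j$.

### 2.2 The Elemental Subset Estimator

We scale the regressors so that $|x|\le1$. Let $\bar s$ be an upper bound on the smoothness index introduced below, and set
$$k=\lfloor n/3\rfloor,\qquad \lambda=\frac k4,\qquad \ell=1+\frac{\min(n,\log m)}{24\bar s},\qquad h=(\lambda\ell)^{-1/2}.$$
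Fix an even, real, infinitely differentiable function $\chi$ on $\mathbb R^p$ that vanishes outside the unit ball and equals one near zero. The kernel
$$\kappa(t)=(2\pi h)^{-p}\int\chi(\xi)e^{\mathrm i\xi't/h}\,d\xi$$
satisfies
$$\int\kappa(t)q(t)\,dt=q(0)\ \text{ for every polynomial }q,\qquad \int|\kappa(t)||t|^a\,dt=C_ah^a\quad(a\ge0).\tag{1}$$

The first stage uses three disjoint blocks of $k$ observations in each group. We omit the index $j$.

1. On the first block, compute a minimizer $\tilde\beta$ of $\sum_i\{(x_i'b-y_i)_+-r_ix_i'b\}$. In Example 1 this is ordinary quantile regression. Set $\tilde\beta=0$ if there is no minimizer.

2. Draw $N\sim\mathrm{Poisson}(\lambda)$. If $N>k$, set $\hat\kappa=0$. Otherwise, take the first $N$ observations of the second block and set
$$\hat\kappa(b)=(2\pi h)^{-p}\int\chi(\xi)\prod_{l=1}^N\Big(1+\frac{\mathrm i\,\xi'\psi(W_l,b)}{\lambda h}\Big)d\xi.\tag{2}$$
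This quantity is real because $\chi$ is even.

3. For each subset $I$ of $p$ observations in the third block whose design matrix $X_I$ is nonsingular, let $b_I=X_I^{-1}y_I$. With $\delta_b$ denoting the point mass at $b$, define
$$\hat\mu=\frac{(k-p)!}{k!}\sum_I|\det X_I|\,\hat\kappa(b_I)\,\delta_{b_I},\qquad \hat\nu=\hat\mu+\{1-\hat\mu(\mathbb R^p)\}\,\delta_{\tilde\beta}.$$

The signed measure $\hat\nu_j$ has total mass one and takes the place of the first-stage estimate. In the second stage, let
$$\hat\psi_j(\gamma)=w_j\big(\hat\nu_j\{b:g(b,z_j)\le w_j'\gamma\}-u\big),\qquad \hat\Psi(\gamma)=\frac1m\sum_{j=1}^m\hat\psi_j(\gamma).$$
The estimator $\hat\gamma$ minimizes $|\hat\Psi(\gamma)|$ over the ball $\Gamma=\{|\gamma|\le L+1\}$, where $L$ is the constant in the assumptions below. The minimum exists because $\hat\Psi$ takes finitely many values.

**Remark 1 (Randomization).** The measure $\hat\nu_j$ may be averaged over $N$ and over all allocations of the observations to blocks. The proofs use only the two properties in Lemma 1, and averaging preserves both.

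## 3 Asymptotic Theory

### 3.1 Preliminaries: Assumptions and the First Stage

Fix $L\ge1$ and $s\in(1,\bar s]$, and put $t_0=L^{-3}$. The degree of heterogeneity $\sigma\in[n^{-1/2},1]$ may change with the sample size. We write $n_\sigma=\sigma^2n$.

**Assumption 1 (Sampling).** The pairs $(P_j,z_j)$ are i.i.d. Given these pairs, all observations are independent, and $W_{ij}$ has distribution $P_j$.

**Assumption 2 (Within groups).** Almost surely:

- (i) $|x|\le1$, and the eigenvalues of $E_j[xx']$ are at least $1/L$.
- (ii) Under $P_j$, $y$ has a conditional density $f_j(\cdot|x)\le L$.
- (iii) $M_j$ has a zero $\beta_j$, and $f_j(x'b|x)\ge1/L$ whenever $|b-\beta_j|\le1/L$.
- (iv) $g(\cdot,z_j)$ is $L$-Lipschitz.

**Assumption 3 (Between groups).**

- (i) $|w_j|\le1$, the eigenvalues of $E[w_jw_j']$ are at least $1/L$, and $\Psi$ has a zero $\gamma_0$ with $|\gamma_0|\le L$.
- (ii) $\theta_j$ has a conditional density $f_\theta(\cdot|w)\le L/\sigma$.
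- (iii) With $\alpha=\min(s-1,1)$, for all $|\gamma-\gamma_0|\le\sigma/L$,
$$\sigma f_\theta(w'\gamma|w)\ge1/L,\qquad \sigma\big|f_\theta(w'\gamma|w)-f_\theta(w'\gamma_0|w)\big|\le L(|\gamma-\gamma_0|/\sigma)^\alpha.$$

**Assumption 4 (Smoothness).** For each $\gamma$ with $|\gamma-\gamma_0|\le\sigma/L$, there is a vector $q_\gamma$ of polynomials of degree less than $s$ such that
$$|\Psi(\gamma,t)-q_\gamma(t)|\le L|t/\sigma|^s\qquad\text{for }|t|<\sigma t_0.$$

Let $\mathcal P(s,\sigma)$ be the set of populations that satisfy Assumptions 1–4. Assumption 2 guarantees that $b_j(t)$ exists and is unique for $|t|<t_0$. It allows the distribution of the regressors and the shape of the errors to vary across groups together with $\beta_j$. Assumption 3 says that $\theta_j$ is dispersed on the scale $\sigma$ near the quantile of interest. Assumption 4 concerns only an average over groups.

**Remark 2 (A sufficient condition).** In Example 1, suppose that the regression has an intercept, that $g(b,z)=a'b$ is a fitted value, and that $y_{ij}=\sigma\xi_j+y^\circ_{ij}$. Let $s$ be an integer, and let $y^\circ$ have conditional densities with $s-1$ continuous, uniformly bounded derivatives. Suppose also that, given $z_j$ and the law of $(x,y^\circ)$, the distribution function $G_j$ of $\xi_j$ has $s$ uniformly bounded derivatives. By the inverse function theorem, the tilted coefficient $b_j^\circ(t)$ of $y^\circ$ has $s$ bounded derivatives. Moreover,
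$$\Psi(\gamma,t)=E\big[w_j\{G_j((w_j'\gamma-a'b_j^\circ(t))/\sigma)-u\}\big].$$
The derivatives of order $s$ in $t$ are therefore $O(\sigma^{-s})$, and Assumption 4 holds for large enough $L$.

Our first result concerns a single group. In its statement, $\kappa$ and $\hat\kappa$ are generic.

**Theorem 1 (Elemental subset identity).** *Suppose that $|x|\le1$ and that $y$ has a bounded conditional density. Then almost every $t$ in the range $\mathcal R$ of $M$ has exactly one preimage $b(t)$.*

*Let $\kappa$ and $\varphi$ be bounded measurable functions on $\mathcal R$ and $\mathbb R^p$, respectively. Let $I$ index $p$ independent observations. Let $\hat\kappa$ be a measurable random function, independent of these observations, with $E\hat\kappa(b)=\kappa(M(b))$ and $\sup_bE|\hat\kappa(b)|<\infty$. Then*
$$\frac1{p!}E\big[|\det X_I|\,\hat\kappa(b_I)\,\varphi(b_I)\big]=\int_{\mathcal R}\kappa(t)\,\varphi(b(t))\,dt,$$
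*where the term inside the expectation is zero if $X_I$ is singular.*

If $\kappa$ is a polynomial of degree $D$, then $\hat\kappa$ can be a U-statistic of order $D$. The right-hand side then has an exactly unbiased estimator based on $p+D$ observations. The choice (2) achieves the same for the band-limited kernel, apart from the rare event $N>k$.

Below, $C$ and $c$ denote positive constants that depend only on $(p,d,u,s,\bar s,L,\chi)$. We set $\Lambda=e^\ell$ and write $|\hat\nu_j|$ for the total variation measure of $\hat\nu_j$.

**Lemma 1 (The first-stage measure).** *Let Assumptions 1 and 2 hold, and let $k\ge p$.*

*(i) For every measurable $\varphi$ with $|\varphi|\le1$,*
$$\Big|E_j\!\int\varphi\,d\hat\nu_j-\int_{|t|<t_0}\kappa(t)\varphi(b_j(t))\,dt\Big|\le Ch^s.$$

*(ii) For every $\rho\ge0$,*
$$E_j\Big[\big(|\hat\nu_j|\{b:|b-\beta_j|\ge\rho\}\big)^2\Big]\le C\Lambda^2\big(1+\sqrt n\min(\rho,1)\big)^{-4}.$$

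The factor $\Lambda$ is the cost of a bandwidth smaller than $n^{-1/2}$. By part (ii), this cost is incurred mainly by groups whose $\theta_j$ lies within order $n^{-1/2}$ of the second-stage regression line. Such groups form a fraction of order $n_\sigma^{-1/2}$.

### 3.2 Rate of Convergence and Adaptive Inference

We let $m,n\to\infty$. The next two theorems hold along every sequence of values $\sigma\in[n^{-1/2},1]$ and populations in $\mathcal P(s,\sigma)$, so they hold uniformly over these classes. Define
$$\varepsilon_{m,n}(\sigma)=\sigma\Big\{m^{-1/2}+\big(n_\sigma\min(n,\log m)\big)^{-s/2}\Big\}.$$

**Theorem 2 (Rate of convergence).** *Under Assumptions 1–4, $|\hat\gamma-\gamma_0|=O_p(\varepsilon_{m,n}(\sigma))$.*

The first term is the rate that would obtain if the $\theta_j$ were observed. When noise and heterogeneity are of the same order, $n_\sigma$ is bounded and the second term dominates. For $\log m\le n$, it then gives the logarithmic rate familiar from Gaussian deconvolution. Once $\log m\ge n$, additional groups no longer reduce the second term.

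For inference, define
$$S_m=\frac1m\sum_{j=1}^mw_j(1\{\theta_j\le w_j'\gamma_0\}-u),\qquad \Omega=m\operatorname{Var}(S_m),$$
$$D=\sigma E[w_jw_j'f_\theta(w_j'\gamma_0|w_j)],\qquad \hat\Omega(\gamma)=\frac1m\sum_{j=1}^m\hat\psi_j(\gamma)\hat\psi_j(\gamma)'.$$

**Theorem 3 (Asymptotic distribution).** *Let Assumptions 1–4 hold, and suppose that*
$$\frac{m}{\{n_\sigma\log(1+n_\sigma)\}^s}\to0.\tag{3}$$
*Then*
$$\frac{\sqrt m(\hat\gamma-\gamma_0)}\sigma=-D^{-1}\sqrt m\,S_m+o_p(1),\qquad \Omega^{-1/2}D\,\frac{\sqrt m(\hat\gamma-\gamma_0)}\sigma\overset d\to N(0,I_d),$$
*and*
$$m\,\hat\Psi(\gamma_0)'\hat\Omega(\gamma_0)^{-1}\hat\Psi(\gamma_0)\overset d\to\chi^2_d.$$

The first expansion is that of the infeasible quantile regression of $\theta_j$ on $w_j$. Neither the sample splitting nor the bias correction has a first-order cost. Inverting the last statistic gives a confidence set that requires no estimate of $\sigma$ or of any density.

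### 3.3 Lower Bound

**Theorem 4 (Optimality).** *Consider Example 1 with any $p\ge1$ and $\tau,u\in(0,1)$, with $g(b,z)=b_1$ and $w_j=1$. There are constants $L_0$ and $c>0$, depending only on $(p,\tau,u,s)$, such that the following statements hold for $L\ge L_0$.*

*(i) For all $m\ge3$, $n\ge1$ and $\sigma\in[n^{-1/2},1]$, every estimator $\bar\gamma$ satisfies*
$$\sup_{\mathcal P(s,\sigma)}P\big(|\bar\gamma-\gamma_0|\ge c\,\varepsilon_{m,n}(\sigma)\big)\ge\tfrac14.$$

*(ii) If $m,n\to\infty$ and (3) fails, no estimator satisfies*
$$\Omega^{-1/2}D\,\frac{\sqrt m(\bar\gamma-\gamma_0)}\sigma\overset d\to N(0,1)$$
*along every sequence of populations in $\mathcal P(s,\sigma)$.*

The estimators in Theorem 4 may use $\sigma$ and $s$. Hence $\varepsilon_{m,n}(\sigma)$ is the minimax rate, and adaptation to $\sigma$ and to $s\le\bar s$ costs at most a constant factor.

## 4 Conclusion

Quantiles of group-specific quantile regression coefficients admit uniformly valid normal inference with the infeasible variance if and only if (3) holds. A single estimator achieves this and attains the minimax rate for all relative sizes of $m$ and $n$. The same upper bounds hold for logit and bounded-outcome least squares first stages, and for Lipschitz functions of the coefficients.

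The analysis has limits. We assume independence within groups, which excludes dynamic panels, and we do not cover $\sigma<n^{-1/2}$. The lower bound is proved for the quantile regression first stage. The measure $\hat\nu_j$ has of order $n^p$ atoms, so the method is intended for few regressors. We have not studied its finite-sample performance.

## Appendix A: Proofs

We use two standard results.

**Area formula** (Evans and Gariepy, 1992, Section 3.3). If $M:\mathbb R^p\to\mathbb R^p$ is Lipschitz and $\varphi\ge0$ is measurable, then
$$\int\varphi(b)\,|\det\nabla M(b)|\,db=\int\sum_{b\in M^{-1}(t)}\varphi(b)\,dt.$$

**Maximal inequality** (van der Vaart and Wellner, 1996, Theorem 2.14.1). Let a suitably measurable class of functions have envelope $F$. Suppose that, for every finitely supported probability $Q$ and every $\epsilon\in(0,1)$, it is covered by $(A/\epsilon)^V$ balls of $L_2(Q)$-radius $\epsilon\|F\|_{Q,2}$. Then, for i.i.d. $\omega_1,\dots,\omega_m$,
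$$E\sup_f\Big|\frac1m\sum_j\{f(\omega_j)-Ef\}\Big|\le C(A,V)\,m^{-1/2}\|F\|_2.$$
Indicators of half-spaces satisfy the covering condition with $F=1$, for every probability $Q$ (their Theorem 2.6.7). This remains true, with a constant envelope, after multiplying by a fixed bounded function and adding another.

In Sections A.1 and A.2 we condition on one group and omit $j$.

### A.1 Proof of Theorem 1: Elemental subset identity

The map $M$ is the gradient of a convex function. Let $J(b)=E[xx'f(x'b|x)]$. Fubini's theorem gives
$$M(b+v)-M(b)=\int_0^1J(b+av)\,v\,da.\tag{4}$$
Thus $M$ is Lipschitz and $\nabla M=J$ almost everywhere.

Condition on $X_I$ and substitute $y_I=X_Ib$. For bounded measurable $\phi$,
$$E\big[|\det X_I|\,\phi(b_I)\big]=\int\phi(b)\,E\Big[(\det X_I)^2\prod_{i\in I}f(x_i'b|x_i)\Big]db=p!\int\phi(b)\det J(b)\,db.\tag{5}$$
The last equality follows by expanding both determinants and using the independence of the rows.

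Take $\phi=1$. By the area formula, $\int\#M^{-1}(t)\,dt=E|\det X_I|/p!<\infty$, so almost every fiber is finite. The fibers of the gradient of a convex function are convex. Almost every nonempty fiber is therefore a single point.

Finally, integrate out $\hat\kappa$ and apply (5) with $\phi(b)=\kappa(M(b))\varphi(b)$. The area formula gives the result. ∎

### A.2 Proof of Lemma 1: The first-stage measure

By Assumption 2, $J(b)\succeq L^{-2}I_p$ when $|b-\beta|\le1/L$, and $J\succeq0$ everywhere. By (4),
$$M(b)'(b-\beta)\ge L^{-2}|b-\beta|\min(|b-\beta|,1/L).\tag{6}$$
For $|t|<t_0$, the convex function with gradient $M-t$ has a positive outward derivative on the sphere $|b-\beta|=1/L$. It is also strictly convex inside that sphere. Hence $b(t)$ exists and is unique, and
$$|b(t)-\beta|\le L^2|t|.\tag{7}$$
We also use $1/k\le h\le Cn^{-1/2}$, which follows from the definition of $h$.

**Step 1: The kernel estimate.** Extend the second block by independent draws from $P_j$. Let $\hat\kappa^*$ be given by (2) for every value of $N$, and let $\hat\mu^*$ be the corresponding measure. Then $\hat\mu=\hat\mu^*1\{N\le k\}$.

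For any bounded complex function $\phi$,
$$E\prod_{l\le N}\{1+\phi(W_l)\}=\exp\{\lambda E\phi(W)\}.$$
This gives $E\hat\kappa^*(b)=\kappa(M(b))$. Let $\Sigma(b)=E[\psi(W,b)\psi(W,b)']$, which has norm at most one. Since $\lambda h^2=1/\ell$, the same formula gives
$$E\hat\kappa^*(b)^2=(2\pi h)^{-2p}\iint\chi(\xi)\chi(\zeta)\,e^{-\ell\,\xi'\Sigma(b)\zeta}\,e^{\mathrm i(\xi+\zeta)'M(b)/h}\,d\xi\,d\zeta.$$
The function $\chi(\xi)\chi(\zeta)e^{-\ell\xi'\Sigma(b)\zeta}$ is smooth and compactly supported. Its derivatives up to order $4p+4$ are bounded by $C\ell^{4p+4}e^\ell\le C\Lambda^2$. Integration by parts and (6) yield
$$\|\hat\kappa^*(b)\|_2\le C\Lambda h^{-p}\Big(1+\frac{|M(b)|}h\Big)^{-2p-2}\le C\Lambda h^{-p}\Big(1+\frac{\min(|b-\beta|,1)}h\Big)^{-2p-2}.\tag{8}$$

**Step 2: The total variation of $\hat\mu^*$.** For observations in the third block, put
$$Y_i=h^{-1}\Big(1+\frac{\min(|y_i-x_i'\beta|,1)}h\Big)^{-2}.$$
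The density bound gives $EY_i\le2L+h\le C$. Also $0\le Y_i\le1/h\le k$, so $k^{1-a}EY_i^a\le C$ for every integer $a\ge1$. Let $\bar Y=k^{-1}\sum_iY_i$. Expanding the power and collecting equal indices gives $E\bar Y^{2p}\le C$.

For $i\in I$ we have $|y_i-x_i'\beta|=|x_i'(b_I-\beta)|\le|b_I-\beta|$. If $|b_I-\beta|\ge\rho$, the bound (8) at $b=b_I$ is therefore at most
$$C\Lambda\Big(1+\frac{\min(\rho,1)}h\Big)^{-2}\prod_{i\in I}Y_i.$$
Moreover, $|\det X_I|\le1$ and $\frac{(k-p)!}{k!}\sum_I\prod_{i\in I}Y_i\le C\bar Y^p$. Apply Minkowski's inequality conditionally on the third block, and then take expectations. This gives
$$\big\|\,|\hat\mu^*|\{b:|b-\beta|\ge\rho\}\,\big\|_2\le C\Lambda\big(1+\sqrt n\min(\rho,1)\big)^{-2}.\tag{9}$$

**Step 3: The preliminary estimator.** Let $\hat M$ be the average of $\psi$ over the first block. It is a subgradient of the normalized objective that defines $\tilde\beta$.

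Fix $\rho>0$ and put $\rho'=\min(\rho,1)/(2L)$. Suppose that $\sup_b|\hat M(b)-M(b)|<L^{-2}\rho'$. By (6), $\hat M(b)'(b-\beta)>0$ on the sphere of radius $\rho'$ around $\beta$. By convexity, a minimizer exists and $|\tilde\beta-\beta|\le\rho'<\rho$.

The maximal inequality gives $E\sup_b|\hat M-M|\le Ck^{-1/2}$. Changing one observation changes this supremum by at most $2/k$. McDiarmid's bounded differences inequality then gives
$$P(|\tilde\beta-\beta|\ge\rho)\le C\exp\{-cn\min(\rho,1)^2\}.\tag{10}$$

**Step 4: Conclusion.** For $A=\{b:|b-\beta|\ge\rho\}$,
$$|\hat\nu|(A)\le|\hat\mu^*|(A)+1\{\tilde\beta\in A\}\{1+|\hat\mu^*|(\mathbb R^p)\}.$$
Since $\tilde\beta$ is independent of $\hat\mu^*$, (9) and (10) prove part (ii).

For part (i), the Chernoff bound gives $P(N>k)\le e^{-k/4}(e/4)^k\le e^{-k/2}$. Also $\Lambda\le Ce^{k/8}$. By (9) and the Cauchy–Schwarz inequality,
$$E|\hat\mu-\hat\mu^*|(\mathbb R^p)\le C\Lambda e^{-k/4}\le Ce^{-k/8}\le Ch^s.$$
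Theorem 1 gives $E\int\varphi\,d\hat\mu^*=\int_{\mathcal R}\kappa(t)\varphi(b(t))\,dt$. The range $\mathcal R$ contains $\{|t|<t_0\}$, and $\int_{|t|\ge t_0}|\kappa|\le Ch^s$ by (1). Hence
$$E\int\varphi\,d\hat\mu=\int_{|t|<t_0}\kappa(t)\varphi(b(t))\,dt+O(h^s).$$
Taking $\varphi=1$ shows that $E\hat\mu(\mathbb R^p)=1+O(h^s)$. By independence, the remaining term $\{1-\hat\mu(\mathbb R^p)\}\varphi(\tilde\beta)$ has mean $O(h^s)$. ∎

### A.3 The second-stage moment

Put $\delta=h/\sigma$. For $m\ge3$, $\delta^2$ is of exact order $\{n_\sigma\min(n,\log m)\}^{-1}$.

**Lemma 2 (Bias and fluctuation).** *Let Assumptions 1–4 hold, and let $k\ge p$.*

*(i) For all $\gamma$, $|E\hat\Psi(\gamma)-\Psi(\gamma)|\le C\delta$. If $|\gamma-\gamma_0|\le\sigma/L$, the bound improves to $C\delta^s$.*

*(ii) Let $R(\gamma)=\hat\Psi(\gamma)-E\hat\Psi(\gamma)-S_m$. Then $E\sup_\gamma|R(\gamma)|\le C\Lambda m^{-1/2}$. For every $\eta\ge0$,*
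$$E\sup_{|\gamma-\gamma_0|\le\sigma\eta}|R(\gamma)|\le C\Lambda m^{-1/2}\big(\eta+n_\sigma^{-1/2}\big)^{1/2}.$$

*(iii) $E\big|\hat\psi_j(\gamma_0)-w_j(1\{\theta_j\le w_j'\gamma_0\}-u)\big|^2\le C\Lambda^2n_\sigma^{-1/2}$.*

*Proof.* **Part (i).** By Lemma 1(i),
$$E\hat\Psi(\gamma)=\int_{|t|<t_0}\kappa(t)\Psi(\gamma,t)\,dt+O(h^s).$$
By (7), $|g(b_j(t),z_j)-\theta_j|\le L^3|t|$. Assumption 3(ii) then gives $|\Psi(\gamma,t)-\Psi(\gamma)|\le C|t|/\sigma$. Together with (1), this proves the first bound.

For the second bound, note that $q_\gamma(0)=\Psi(\gamma)$ and that $|q_\gamma|\le1+L$ on $\{|t|<\sigma t_0\}$. Norms on the polynomials of degree less than $s$ are equivalent, so $|q_\gamma(t)|\le C|t/\sigma|^s$ for $|t|\ge\sigma t_0$. Thus, for every $t$,
$$\big|\Psi(\gamma,t)1\{|t|<t_0\}-q_\gamma(t)\big|\le C|t/\sigma|^s.$$
Integrating against $\kappa$ and using (1) proves the claim.

**Parts (ii) and (iii).** Let $\omega=(\beta,z,\hat\nu)$ denote a generic group. Fix a coordinate $w^{(l)}$ of $w$, and define
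$$\phi_\gamma(b,\omega)=w^{(l)}\big(1\{g(b,z)\le w'\gamma\}-1\{\theta\le w'\gamma_0\}\big),\qquad f_\gamma(\omega)=\int\phi_\gamma(b,\omega)\,\hat\nu(db).$$
Since $\hat\nu$ has mass one and $ES_m=0$, the $l$-th coordinate of $R(\gamma)$ is the centered sample mean of $f_\gamma$.

For $|\gamma-\gamma_0|\le\sigma\eta$, the function $\phi_\gamma(\cdot,\omega)$ vanishes outside
$$A(\omega)=\{b:L|b-\beta|\ge|\theta-w'\gamma_0|-\sigma\eta\}.$$
Hence $F(\omega)=|\hat\nu|(A(\omega))$ is an envelope for the functions $f_\gamma$. By Lemma 1(ii) and Assumption 3(ii),
$$EF^2\le C\Lambda^2E\Big(1+\sqrt n\min\big\{1,(|\theta-w'\gamma_0|-\sigma\eta)_+/L\big\}\Big)^{-4}\le C\Lambda^2\big(\eta+n_\sigma^{-1/2}\big).$$
The case $\eta=0$ proves part (iii).

It remains to check the covering condition. We use the averaging argument of Ghosal, Sen and van der Vaart (2000). Given $Q$ with $QF^2>0$, define the probability measure
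$$\tilde Q(db,d\omega)=\frac{F(\omega)\,1\{b\in A(\omega)\}\,|\hat\nu|(db)\,Q(d\omega)}{QF^2}.$$
By the Cauchy–Schwarz inequality,
$$\|f_\gamma-f_{\gamma'}\|_{Q,2}\le\|F\|_{Q,2}\,\|\phi_\gamma-\phi_{\gamma'}\|_{\tilde Q,2}.$$
The functions $\phi_\gamma$ depend on $\gamma$ only through a half-space indicator in the variables $(g(b,z),w)$. Their covering numbers are therefore polynomial, uniformly in $\tilde Q$. The maximal inequality gives the local bound in (ii). The global bound follows by taking $A(\omega)=\mathbb R^p$. ∎

### A.4 Proof of Theorem 2: Rate of convergence

The argument for (6), applied with Assumption 3, gives
$$|\Psi(\gamma)|\ge L^{-2}\min(|\gamma-\gamma_0|/\sigma,\,1/L).\tag{11}$$
Note that $S_m=O_p(m^{-1/2})$, that $\Lambda\le e\,m^{1/(24s)}$, and that $\delta\to0$.

Since $|\hat\Psi(\hat\gamma)|\le|\hat\Psi(\gamma_0)|$, the global bounds of Lemma 2 give
$$|\Psi(\hat\gamma)|=O_p(\Lambda m^{-1/2}+\delta)=o_p(1).$$
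Let $\eta=C_1(\Lambda m^{-1/2}+\delta)$. By (11), for a large constant $C_1$, the estimator $\hat\gamma$ lies in the ball $|\gamma-\gamma_0|\le\sigma\eta$ with limiting probability as close to one as desired.

We have $\eta\to0$ and $\delta\le Cn_\sigma^{-1/2}$. The local bounds of Lemma 2 therefore show that, uniformly on this ball,
$$\hat\Psi(\gamma)=\Psi(\gamma)+S_m+O(\delta^s)+O_p(a_m),\qquad a_m=\Lambda m^{-1/2}\big(\Lambda m^{-1/2}+n_\sigma^{-1/2}\big)^{1/2}.\tag{12}$$

We claim that $a_m=o(m^{-1/2}+\delta^s)$. By passing to subsequences, it suffices to consider two cases.

- If $m\le n_\sigma^{3s}$, then $n_\sigma\to\infty$ and
$$\Lambda^2n_\sigma^{-1/2}\le Cn_\sigma^{-1/4}\to0.\tag{13}$$
Also $\Lambda^3m^{-1/2}\le Cm^{-3/8}\to0$. Hence $a_m=o(m^{-1/2})$.

- If $m>n_\sigma^{3s}$, then $a_m\le Cm^{-11/24}$, whereas $\delta^s\ge c\,m^{-1/6}(\log m)^{-s/2}$. Hence $a_m=o(\delta^s)$.

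Apply (12) at $\hat\gamma$ and at $\gamma_0$, and use $|\hat\Psi(\hat\gamma)|\le|\hat\Psi(\gamma_0)|$ again. This gives $|\Psi(\hat\gamma)|=O_p(m^{-1/2}+\delta^s)$, and (11) completes the proof. ∎

### A.5 Proof of Theorem 3: Asymptotic distribution

We first show that (3) is equivalent to $\sqrt m\,\delta^s\to0$, that is, to $m=o(\{n_\sigma\min(n,\log m)\}^s)$.

Each of the two conditions implies $n_\sigma\to\infty$ and $\log m=O(\log n_\sigma)$. In particular, $\log m\le n$ eventually. If $m\le n_\sigma^{s/2}$, both conditions hold. Otherwise $\log m$ and $\log n_\sigma$ are of the same order, and the conditions coincide.

Under (3), eventually $m\le n_\sigma^{3s}$. Both remainders in (12) are then $o_p(m^{-1/2})$. By Assumption 3, the eigenvalues of $D$ and $\Omega$ are bounded away from zero and infinity, and
$$\Psi(\gamma)=D(\gamma-\gamma_0)/\sigma+O\big((|\gamma-\gamma_0|/\sigma)^{1+\alpha}\big).$$
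Thus, uniformly on balls around $\gamma_0$ with radius of order $\sigma/\sqrt m$,
$$\hat\Psi(\gamma)=D(\gamma-\gamma_0)/\sigma+S_m+o_p(m^{-1/2}).\tag{14}$$

We conclude as in Pakes and Pollard (1989). The point $\gamma^*=\gamma_0-\sigma D^{-1}S_m$ belongs to $\Gamma$ with probability tending to one. By (14), $\hat\Psi(\gamma^*)=o_p(m^{-1/2})$, so $\hat\Psi(\hat\gamma)=o_p(m^{-1/2})$ as well. Theorem 2 allows us to apply (14) at $\hat\gamma$, which gives the stated expansion. The summands of $S_m$ are bounded, so Lyapunov's theorem gives asymptotic normality.

Finally, (14) gives $\hat\Psi(\gamma_0)=S_m+o_p(m^{-1/2})$. By Lemma 2(iii) and (13), $\hat\psi_j(\gamma_0)$ differs from the $j$-th summand of $S_m$ by a term whose second moment tends to zero. The Cauchy–Schwarz inequality and the law of large numbers give $\hat\Omega(\gamma_0)-\Omega=o_p(1)$. The chi-squared limit follows. ∎

### A.6 Proof of Theorem 4: Optimality

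In this proof, constants depend only on $(p,\tau,u,s)$.

**Step 1: A family of groups.** Let $a=\min(\tau,1-\tau)/2$. Define $\phi$ on $[0,1]$ by
$$\phi=-\frac{1_{[0,\tau-a)}}{\tau-a}+\frac{1_{(\tau+a,1]}}{1-\tau-a}.$$
Then $\int\phi=0$ and $|\phi|\le1/a$. For $|v|\le a/2$, the function $1+v\phi$ is a density. Its distribution function equals $y-v$ on $[\tau-a,\tau+a]$.

In a group of type $v$, let $\sqrt p\,y$ have this density. Independently, let $x=p^{-1/2}(1,e_2,\dots,e_p)'$, where the $e_i$ are independent random signs. Then $\beta=(\tau+v,0,\dots,0)'$, and
$$M(b)=p^{-1/2}(b-\beta)\qquad\text{for }|b-\beta|\le a/(2\sqrt p).$$
Assumption 2 therefore holds for large $L$. If $v$ has distribution function $\Pi$, then
$$\Psi(\gamma,t)=\Pi(\gamma-\tau-\sqrt p\,t_1)-u.\tag{15}$$

**Step 2: A perturbation with vanishing moments.** Let $K$ be the smallest even integer that is at least $\min(n,\log m)$, so that $2\le K\le2n$. Put $\varrho=a/(20\sqrt{nK})$. Fix an infinitely differentiable function $B$, supported in $(-1/2,1/2)$, with $B(0)=1$. For a small constant $\epsilon>0$, define
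$$\Delta(v)=\epsilon\Big(\frac\varrho\sigma\Big)^s\sum_{i=-K/2}^{K/2}(-1)^i\,\frac{\binom K{K/2+i}}{\binom K{K/2}}\,B\Big(\frac v\varrho-i\Big).$$
The summands have disjoint supports, all contained in $\{|v|\le K\varrho\}\subset[-a/2,a/2]$. We record three properties.

- (a) We have $\Delta(0)=\epsilon(\varrho/\sigma)^s$. Since $\varrho/\sigma\le K^{-1/2}\le1$, the function $v\mapsto\Delta(\sigma v)$ has Hölder norm of order $s$ at most $C\epsilon$.
- (b) Since $2^K/\binom K{K/2}\le\sqrt{2K}$ and $s>1$, we have $\int|\Delta'|\le C\epsilon(\varrho/\sigma)^s\sqrt K\le C\epsilon$.
- (c) A difference of order $K$ annihilates polynomials of degree less than $K$. After integration by parts, this gives $\int v^l\Delta'(v)\,dv=0$ for $0\le l\le K$.

**Step 3: Two populations.** Let $\mathcal I=[-\sigma a/4,\sigma a/4]$, and define a density $\pi_0$ as follows. On $\mathcal I$ it is constant, with total mass $\min(u,1-u)$. Outside $\mathcal I$ it equals $|\Delta'|$ plus a nonnegative constant on each of the two adjacent intervals of length $\sigma a/4$. We choose these two constants so that $\pi_0$ has mass $u$ on the negative half-line and mass $1-u$ on the positive half-line. By (b), this is possible for small $\epsilon$.

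Let $\pi_1=\pi_0+\Delta'$. By (a), for small $\epsilon$, both functions are densities on $[-a/2,a/2]$. They are bounded above by $C/\sigma$, and bounded below by $c/\sigma$ on $\mathcal I$.

Their distribution functions at zero are $u$ and $u+\Delta(0)$. Hence both $u$-quantiles lie in the middle half of $\mathcal I$, and the corresponding parameters $\gamma^{(0)}$ and $\gamma^{(1)}$ satisfy
$$\gamma^{(0)}-\gamma^{(1)}\ge c\,\sigma\Delta(0)\ge c\,\sigma\{n_\sigma\min(n,\log m)\}^{-s/2}.\tag{16}$$
By (a), (15) and Taylor's theorem, both populations satisfy Assumptions 3 and 4 for large $L$.

**Step 4: The two populations are close.** The regressors carry no information about $v$. Let $U_1,\dots,U_n$ be the values of $\sqrt p\,y$ in one group. The two mixture densities of these values on $[0,1]^n$ differ by
$$\int\prod_{i=1}^n\{1+v\phi(U_i)\}\,\Delta'(v)\,dv=\sum_{l=K+1}^ns_l\int v^l\Delta'(v)\,dv.$$
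Here $s_l$ is the $l$-th elementary symmetric polynomial of $\phi(U_1),\dots,\phi(U_n)$, and we used (c).

Under Lebesgue measure, the $s_l$ are orthogonal and
$$\|s_l\|_2^2\le\binom nla^{-2l}\le\Big(\frac{en}{la^2}\Big)^l.$$
For small $\epsilon$, (b) gives $|\int v^l\Delta'|\le(K\varrho)^l$, where $(K\varrho)^2=a^2K/(400n)$. The squared $L_2$ norm of the difference is therefore at most
$$\sum_{l>K}(e/400)^l\le e^{-4K}.$$
The difference is identically zero if $K\ge n$. Otherwise $K\ge\log m$, and its $L_1$ norm is at most $m^{-2}$. In both cases, the total variation distance between the two laws of the whole sample is at most $1/m$.

**Step 5: Proof of part (i).** Suppose that two laws of the sample are at total variation distance at most $1/2$. Then, under one of them, any estimator errs by at least half the difference between the two parameters with probability at least $1/4$. Together with (16), this gives the second term of $\varepsilon_{m,n}(\sigma)$.

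For the first term, repeat Step 3 with $\Delta(v)=\epsilon m^{-1/2}B(4v/(\sigma a))$. The two parameters now differ by at least $c\sigma m^{-1/2}$. Moreover, $\int(\pi_1-\pi_0)^2/\pi_0\le C\epsilon^2/m$. For small $\epsilon$, the two laws of $(v_1,\dots,v_m)$ are at total variation distance at most $1/2$, and hence so are the two laws of the data. The larger of the two terms is at least half their sum, which proves part (i).

**Step 6: Proof of part (ii).** Suppose that (3) fails. By the equivalence in Section A.5 and by (16), there is a subsequence along which the populations of Step 3 satisfy
$$\sqrt m\,(\gamma^{(0)}-\gamma^{(1)})/\sigma\ge c.$$
In both populations, $D$ and $\Omega$ are bounded away from zero and infinity.

Suppose that $\bar\gamma$ had the stated normal limit under both. Then $P(\bar\gamma\le\gamma^{(0)})$ would tend to $1/2$ under the first population, and its lower limit would exceed $1/2$ under the second. By Step 4, these two probabilities differ by at most $1/m$, which is a contradiction. ∎
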